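\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{A direct proof of convergence to the master field on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
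Dahlqvist and Norris proved that, under the $U(N)$ Yang--Mills measure on the sphere, the normalized trace of the holonomy of any loop of finite length converges in probability to a constant as $N\to\infty$. We give a shorter proof, which makes no use of the Makeenko--Migdal equations and treats all loops in a graph at once. A single character expansion expresses moments of traces through Perelomov--Popov operators, and these expressions are evaluated by sorting words with one commutation relation. The estimates on the underlying particle system and on loops of finite length are proved in full. We also recover the analytic characterization of the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Two-dimensional Yang--Mills theory attaches to each path on a surface a random element of a compact Lie group, called its holonomy. The theory was put on a rigorous footing by Gross, King \& Sengupta \cite{GKS}, Driver \cite{Dr}, Sengupta \cite{Se} and L\'evy \cite{L03,L10}. Singer \cite{Si} conjectured that, for the group $U(N)$, the normalized traces of loop holonomies become deterministic as $N\to\infty$. Their limit is called the master field. The plane was treated by Xu \cite{Xu}, Anshelevich \& Sengupta \cite{AS} and L\'evy \cite{L17}, the torus by Dahlqvist \& Lemoine \cite{DL}, and closed orientable surfaces of higher genus by Dahlqvist \cite{Da}.

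This paper concerns the sphere. Here the holonomies around the faces of a graph are the increments of a Brownian bridge in $U(N)$. The conditioning of the bridge changes the limit, and gives rise to the phase transition of Douglas and Kazakov \cite{DK}. Singer's conjecture for the sphere is the main theorem of Dahlqvist \& Norris \cite{DN}. We give a new proof of it, for every total area and every loop of finite length.

The proof in \cite{DN} has three stages. Powers of simple loops are analysed through a discrete $\beta$-ensemble. Then a loop with transverse crossings is deformed into a power of a simple loop, while its mean and variance are followed by means of the Makeenko--Migdal equations \cite{MM,DGHK} and an induction on the number of crossings. This stage was found independently by Hall \cite{Ha}; see also the survey \cite{L19}. Finally, general loops are approximated by piecewise geodesics. We know of no earlier proof that avoids the second stage. L\'evy \cite{L26} has recently found an exact formula for Wilson loop expectations at fixed $N$, with one highest weight for each face, but does not take its limit.

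We replace the first two stages by two observations. First, a \emph{single} highest weight suffices for an arbitrary loop in a graph. If only the constraint that the bridge closes up is expanded in characters, then the increments become independent and can be integrated exactly (Proposition \ref{REP}). The result is the trace of a product of exponentials. Second, the terms in the power series of this product can be evaluated by sorting their factors (Lemma \ref{SORT}). The sorting gives at once the limit of each term, a bound which allows the series to be summed, and the vanishing of the variance. No loop is deformed, and the form of the equilibrium measure, including its phase transition, plays no part. The formula also yields a short estimate for simple loops which simplifies the third stage. Apart from the definition of the field, the proof uses only textbook facts about representations of $U(N)$, plane graphs and logarithmic energy.

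Several ingredients are borrowed. The $\beta$-ensemble comes from \cite{DK,Bo,DaK}, and the residue formula of Lemma \ref{RES} from \cite{PP,DN}. The law of large numbers for such ensembles is known \cite{Jo,GM,Fe}, and we include a short proof. Writing the Casimir operator in terms of transpositions is the method of \cite{Xu,L08} for unitary Brownian motion. The operator $X$ below is that of Perelomov \& Popov \cite{PP}. Its use for large $N$ is due to Biane \cite{Bi}, and was developed by Bufetov \& Gorin \cite{BG} and Collins, Novak \& \'Sniady \cite{CNS}. Our sorting is a form of the reordering used there, and of the recursion of Kazarian and Yang for the $\mathfrak{gl}_N$ weight system \cite{Ya}. Lemma \ref{LAS}, the inequality in Proposition \ref{APP} (up to its constant) and the scheme of Section \ref{EXT} go back to L\'evy \cite{L10}; see also \cite{CDG,DN}. What we believe to be new is the application of sorting to the bridge, the bound in Lemma \ref{SORT}(b) which makes this possible, and the route to Proposition \ref{APP} through Lemmas \ref{SIM} and \ref{VAR}.

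Section \ref{SET} states the results and reduces the main theorem to three propositions. Section \ref{HAR} contains the representation formula and the analysis of the ensemble. Section \ref{GRA} proves convergence for loops in a graph, and Section \ref{EXT} passes to loops of finite length. Section \ref{CHA}, which is not needed for convergence, recovers the second main theorem of \cite{DN}, the characterization of the limit. That section follows the ideas of \cite{DN,Ha}.

\section{Setting and statement of the main results}\label{SET}

\subsection{Yang--Mills measure on the sphere}

Let $\Sbb_T$ be the round sphere of area $T>0$. All paths are oriented, have finite length and are taken up to reparametrization. The set of loops is denoted by $L(\Sbb_T)$. Paths \emph{converge in length} if their lengths converge and they converge uniformly in suitable parametrizations. We write $\gamma\sim\gamma'$ if $\gamma'$ is obtained from $\gamma$ by finitely many insertions and deletions of subpaths of the form $\alpha\alpha^{-1}$. A \emph{graph} means a finite connected graph embedded in $\Sbb_T$, with edges of finite length. Its faces are discs, and $\partial f$ denotes the closed walk around the face $f$, with $f$ on its left.

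Give $U(N)$ the metric defined by the inner product $N\Tr(\xi\eta^*)$ on its Lie algebra. Let $p_t$ be the heat kernel for the operator $\frac12\Delta$, with respect to normalized Haar measure $dg$. It is invariant under conjugation and inversion. Set $\tr=N^{-1}\Tr$. A \emph{Yang--Mills holonomy field} is a family of $U(N)$-valued random variables $H_\gamma$, indexed by paths, such that:
\begin{itemize}
\item[(Y1)] $H_{\gamma^{-1}}=H_\gamma^{-1}$ and $H_{\gamma_1\gamma_2}=H_{\gamma_2}H_{\gamma_1}$;
\item[(Y2)] the holonomies of the edges of any graph have joint density $p_T(1)^{-1}\prod_fp_{\area(f)}(h_{\partial f})$ with respect to Haar measure;
\item[(Y3)] $H_{\gamma_n}\to H_\gamma$ in probability whenever $\gamma_n\to\gamma$ in length with fixed endpoints.
\end{itemize}
Such a field exists and is unique in law \cite{L03,L10}. Its dependence on $N$ is left implicit.

\subsection{Convergence to the master field}

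The following is the main theorem of \cite{DN}.

\begin{thm}\label{MAIN}
For every $T>0$ there is a function $\Phi_T:L(\Sbb_T)\to\C$ such that, for all $l\in L(\Sbb_T)$,
$$
\tr(H_l)\to\Phi_T(l)\quad\text{in $L^2$, and hence in probability, as $N\to\infty$.}
$$
\end{thm}

\subsection{Characterization of the master field}

Let $\rho_T$ be the minimizer of
\begin{equation}\label{ENE}
I(\rho)=\frac T2\int x^2\rho(x)\,dx-\iint\log|x-x'|\,\rho(x)\rho(x')\,dx\,dx'
\end{equation}
among compactly supported probability densities $\rho\le1$ on $\R$. Its existence and uniqueness will come out of Lemma \ref{LLN}.

A loop $l$ is \emph{regular} if it runs exactly once along each edge of a graph in which its base point has degree $2$, every other vertex has degree $4$, and $l$ passes through each of the latter between opposite edges. These vertices are the \emph{crossings} of $l$. Cutting $l$ at a crossing $v$ gives two regular loops $l_v,\hat l_v$ based at $v$, with fewer crossings. Of the four corners at $v$, give the sign $+1$ to the one between the two outgoing edges and to the one between the two incoming edges, and give $-1$ to the others. Let $\mu_v(f)$ be the sum of the signs of the corners lying in the face $f$. A \emph{Makeenko--Migdal flow} at $(l,v)$ is a smooth family of diffeomorphisms $(\theta_t:0\le t<\eta)$ of $\Sbb_T$, with $\theta_0$ the identity, such that $\frac d{dt}\area(\theta_t(f))=\mu_v(f)$ for every face $f$.

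\begin{thm}\label{CHAR}
The master field $\Phi_T$ is the only function $\Phi:L(\Sbb_T)\to\C$ such that:
\begin{itemize}
\item[\rm(a)] $\Phi$ is continuous for convergence in length;
\item[\rm(b)] $\Phi(l)=\Phi(l')$ whenever $l\sim l'$;
\item[\rm(c)] $\Phi(\theta(l))=\Phi(l)$ if $l$ is regular, $\theta$ is an area-preserving homeomorphism and $\theta(l)$ has finite length;
\item[\rm(d)] $\frac d{dt}\big|_{t=0}\Phi(\theta_t(l))=\Phi(l_v)\Phi(\hat l_v)$ for every regular loop $l$, crossing $v$ and Makeenko--Migdal flow at $(l,v)$;
\item[\rm(e)] if $s$ is a simple loop whose two sides have areas $a$ and $b$, then, for all $q\ge1$,
$$
\Phi(s^q)=\frac2{q\pi}\int_0^\infty\cosh\{(a-b)qx/2\}\sin\{q\pi\rho_T(x)\}\,dx.
$$
\end{itemize}
\end{thm}

\subsection{Outline of the main argument}\label{OUT}

Given $a_1,\dots,a_k>0$ with sum $T$, let $(g_1,\dots,g_k)$ be random elements of $U(N)$ with law
\begin{equation}\label{BRI}
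p_T(1)^{-1}\,p_{a_1}(g_1)\cdots p_{a_k}(g_k)\,dg_1\cdots dg_{k-1},\qquad g_1\cdots g_k=1.
\end{equation}
These are the increments of a Brownian bridge. The heart of the paper is the next statement, proved in Subsection \ref{PRBRI}.

\begin{prop}\label{WOR}
For any word $w$ in $g_1^{\pm1},\dots,g_k^{\pm1}$, the trace $\tr(w)$ converges in $L^2$ to a constant as $N\to\infty$.
\end{prop}

A change of variables, given in Subsection \ref{PRGRA}, turns this into a statement about loops.

\begin{prop}\label{GRL}
For any loop $l$ in a graph, $\tr(H_l)$ converges in $L^2$ to a constant $\Phi_T(l)$ as $N\to\infty$.
\end{prop}

By a \emph{chart} we mean an identification of the complement of a point of $\Sbb_T$ with $\R^2$ by stereographic projection, scaled so that the spherical metric is at most the Euclidean one. Write $|\gamma|$ for the Euclidean length of a path in a chart. A polygon \emph{inscribed} in a loop $l$ is obtained by cutting $l$ into finitely many arcs and replacing each by its chord. The last proposition is proved in Subsection \ref{PRAPP}.

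\begin{prop}\label{APP}
Let $l$ be a loop in a chart and let $l'$ be a polygon inscribed in $l$. Then, for all $N$,
$$
\|\tr(H_l)-\tr(H_{l'})\|_2\le|l|^{3/4}(|l|-|l'|)^{1/4}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{MAIN}]
A loop $l$ of finite length has zero area, so it lies in some chart. Choose inscribed polygons $l_m$ with $|l_m|\to|l|$, and let $\varepsilon_m\to0$ be the corresponding bounds in Proposition \ref{APP}. Each $l_m$ is a loop in a graph, so Proposition \ref{GRL} applies to it, and $|\Phi_T(l_m)-\Phi_T(l_{m'})|\le\varepsilon_m+\varepsilon_{m'}$. Hence $\Phi_T(l_m)$ has a limit, which we call $\Phi_T(l)$. Then $\limsup_N\|\tr(H_l)-\Phi_T(l)\|_2\le2\varepsilon_m$ for every $m$.
\end{proof}

\section{Harmonic analysis and the random highest weight}\label{HAR}

\subsection{A representation formula}

We recall some standard facts, for which see \cite{Kn}. Set $\LL=N^{-1}(\Z+\frac{N+1}2)$ and $y^0_j=(N+1-2j)/(2N)$. The irreducible unitary representations $(\pi_y,V_y)$ of $U(N)$ are indexed by the set $W$ of strictly decreasing sequences $y\in\LL^N$, the highest weight of $\pi_y$ being $N(y-y^0)$. Write $\chi_y$ for the character, and set
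$$
d_y=\prod_{i<j}\frac{y_i-y_j}{y^0_i-y^0_j},\qquad c_y=N\sum_j\big(y_j^2-(y^0_j)^2\big).
$$
Then $d_y=\dim V_y$. For a representation $\Pi$, we use the same letter for its complexified derivative. With $E_{ij}$ the matrix units, we have
\begin{equation}\label{CAS}
\int\Pi(g)p_t(g)\,dg=e^{-tC_\Pi/2},\qquad C_\Pi=\frac1N\sum_{i,j}\Pi(E_{ij})\Pi(E_{ji}).
\end{equation}
The Casimir operator $C_\Pi$ equals $c_y$ on $V_y$ and equals $1$ on $\C^N$. For a smooth function $u$ on $U(N)$, Fourier inversion gives the absolutely convergent sum
\begin{equation}\label{FOU}
u(1)=\sum_{y\in W}d_y\int u(g)\chi_y(g)\,dg.
\end{equation}
Taking $u=p_T$, we see that there is a random element $Y$ of $W$ with law
\begin{equation}\label{ENS}
\PP(Y=y)=\frac{d_y^2e^{-Tc_y/2}}{p_T(1)}\ \propto\ \prod_{i<j}(y_i-y_j)^2\prod_je^{-NTy_j^2/2}.
\end{equation}

The \emph{Perelomov--Popov operator} on $V_y\otimes\C^N$ is
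$$
X=\frac1N\sum_{i,j}\pi_y(E_{ij})\otimes E_{ji}.
$$
It is self-adjoint. The Casimir operator of $V_y\otimes\C^N$ is $c_y+1+2X$, so $X$ commutes with the action of $U(N)$. Let $y^{j,q}$ be obtained from $y$ by adding $q/N$ to the $j$th coordinate, so that
\begin{equation}\label{SHI}
c_{y^{j,q}}-c_y=2qy_j+q^2/N.
\end{equation}
By Pieri's rule, $V_y\otimes\C^N$ is the direct sum of the $V_{y^{j,1}}$ for which $y^{j,1}\in W$. For the other values of $j$, the formula for $d_{y^{j,1}}$ gives zero. By \eqref{SHI}, $X$ acts on $V_{y^{j,1}}$ as the scalar $y_j-y_1^0$. Hence
\begin{equation}\label{MOM}
\|X\|\le R(y):=1+\max_j|y_j|,\qquad
\tau_p(y):=\frac{\Tr(X^p)}{Nd_y}=\frac1N\sum_j\frac{d_{y^{j,1}}}{d_y}(y_j-y_1^0)^p.
\end{equation}

Now fix $n\ge1$. A permutation $\sigma\in S_n$ acts on $(\C^N)^{\otimes n}$ by moving the $r$th factor to position $\sigma(r)$. Write $\#\sigma$ for its number of cycles, and list each cycle as $r_1,\dots,r_h$ with $\sigma(r_{i+1})=r_i$. Writing out matrix entries shows that
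\begin{equation}\label{CYC}
\Tr\big(\sigma\,(A_1\otimes\dots\otimes A_n)\big)=\prod_{\text{cycles}}\Tr(A_{r_1}\cdots A_{r_h}).
\end{equation}
On $V_y\otimes(\C^N)^{\otimes n}$, let $X_r$ denote $X$ acting on $V_y$ and the $r$th copy of $\C^N$. For $r\ne s$, let $X_{rs}=N^{-1}(r\,s)$, where $(r\,s)$ is the transposition. For any operator $A$ on this space, set
$$
\br\sigma A_y=\frac{\Tr(\sigma A)}{N^{\#\sigma}d_y}.
$$
Given a map $\kappa:\{1,\dots,n\}\to\{1,\dots,k\}$, define $\bar a=\sum_ra_{\kappa(r)}$ and
$$
\Omega_j=\sum_{r:\,\kappa(r)=j}X_r+\sum_{r<s:\,\kappa(r)=\kappa(s)=j}X_{rs},\qquad Z=e^{-a_1\Omega_1}\cdots e^{-a_k\Omega_k}.
$$

\begin{prop}\label{REP}
If $(g_1,\dots,g_k)$ has law \eqref{BRI}, then, for all $\sigma$ and $\kappa$,
$$
\E\prod_{\text{\rm cycles of }\sigma}\tr(g_{\kappa(r_1)}\cdots g_{\kappa(r_h)})=e^{-\bar a/2}\,\E\br\sigma Z_Y.
$$
\end{prop}

\begin{proof}
Write $F(g_1,\dots,g_k)$ for the product of traces. Let $u(g)$ be the integral of $F\prod_jp_{a_j}(g_j)$ over $g_1,\dots,g_{k-1}$, with $g_k$ determined by $g_1\cdots g_k=g$. Then $u$ is smooth and $u(1)=p_T(1)\E F$. By \eqref{FOU},
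$$
p_T(1)\,\E F=\sum_yd_y\int_{U(N)^k}\chi_y(g_1\cdots g_k)F(g_1,\dots,g_k)\prod_jp_{a_j}(g_j)\,dg_j.
$$
Let $\Pi_j$ be the representation on $V_y\otimes(\C^N)^{\otimes n}$ which acts on $V_y$ and on the $n_j$ copies of $\C^N$ with $\kappa(r)=j$, and is trivial on the other copies. By \eqref{CYC},
$$
\chi_y(g_1\cdots g_k)F(g_1,\dots,g_k)=N^{-\#\sigma}\Tr\big(\sigma\,\Pi_1(g_1)\cdots\Pi_k(g_k)\big).
$$
Since $\sum_{i,j}E_{ij}\otimes E_{ji}$ is the transposition, expanding the Casimir operator gives $C_{\Pi_j}=c_y+n_j+2\Omega_j$. So, by \eqref{CAS}, the integral equals $d_ye^{-Tc_y/2}e^{-\bar a/2}\br\sigma Z_y$. Now use \eqref{ENS}.
\end{proof}

\subsection{A law of large numbers for the ensemble}

Set $Y^*=\max_j|Y_j|$, so that $R(Y)=1+Y^*$.

\begin{lem}\label{TAIL}
For all $p\ge0$ we have $\sup_N\E e^{pY^*}<\infty$. Moreover, there is an $x_0<\infty$ such that $\PP(Y^*\ge x_0)\to0$ as $N\to\infty$.
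\end{lem}

\begin{proof}
Put the coordinates of $Y$ in uniformly random order. Given that the first $N-1$ are $y_1,\dots,y_{N-1}$, the last has law proportional to $Q(x)^2e^{-NTx^2/2}$ on $\LL$, where $Q(x)=\prod_{j<N}(x-y_j)$. As $Q$ is monic, its $(N-1)$th finite difference with step $1/N$ equals $(N-1)!\,N^{1-N}\ge e^{1-N}$. Hence $|Q|\ge(2e)^{1-N}$ at one of the $N$ consecutive lattice points $y^0_j\in[-\frac12,\frac12]$. On the other hand, $|Q(\pm x)|\le(2x)^{N-1}$ if $|y_j|\le x$ for all $j<N$. Compare the weight of $\pm x$ with the weight of that lattice point. Allowing for the sign and the index of the extreme coordinate, we obtain
$$
\PP(Y^*=x)\le2N(4ex)^{2N-2}e^{-NT(x^2-1/4)/2}\le e^{-NTx^2/4}
$$
for all $N$ and all $x\ge x_0$, where $x_0>0$ depends only on $T$. Summing over $x\in\LL$ gives
$$
\E\big(e^{pY^*}1_{\{Y^*\ge x_0\}}\big)\le C(p,T)\,Ne^{-(N-1)Tx_0^2/4},
$$
which implies both claims.
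\end{proof}

\begin{lem}\label{LLN}
The minimizer $\rho_T$ exists and is unique, and $N^{-1}\sum_j\delta_{Y_j}\to\rho_T(x)\,dx$ weakly in probability as $N\to\infty$.
\end{lem}

\begin{proof}
Take $S\ge x_0$ in $\N+\frac12$. The intervals of length $1/N$ centred at the points of $\LL$ will be called cells. The interval $[-S,S]$ is a union of $2SN$ cells. Let $\cK$ be the set of probability densities $\rho\le1$ supported in $[-S,S]$. It is convex, and it is compact and metrizable in the weak topology of $L^2$. The functional $I$ is continuous on $\cK$, because the kernel $\log|x-x'|$ is square-integrable on $[-S,S]^2$. It is strictly convex, because a non-zero bounded function with compact support and integral zero has positive logarithmic energy \cite[Lemma I.1.8]{ST}. So $I$ has a unique minimizer $\rho^*$ in $\cK$.

For $y\in W$, let $\rho_y$ be the indicator function of the union of the cells centred at $y_1,\dots,y_N$. The average of $\log|x-x'|$ over the $i$th and $j$th of these cells is $\log|y_i-y_j|+O(1/|i-j|)$ for $i\ne j$, and is $-\log N+O(1)$ for $i=j$. Hence, uniformly in $y$,
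$$
\prod_{i<j}(y_i-y_j)^2\prod_je^{-NTy_j^2/2}=\exp\{-N^2I(\rho_y)+o(N^2)\}.
$$
Across each cell, the function $\lfloor N\int_{-S}^x\rho^*\rfloor$ increases by $0$ or $1$. The $N$ cells where it increases define a point $y^{(N)}\in W$ with $\rho_{y^{(N)}}\to\rho^*$ in $\cK$. Let $O$ be an open neighbourhood of $\rho^*$. By compactness, $I\ge I(\rho^*)+\varepsilon$ on $\cK\setminus O$ for some $\varepsilon>0$. Comparing each configuration with $y^{(N)}$, we find
$$
\PP(\rho_Y\in\cK\setminus O)\le2^{2SN}\exp\{-\varepsilon N^2+o(N^2)\}\to0.
$$
Also $\PP(\rho_Y\in\cK)\to1$ by Lemma \ref{TAIL}. So $\rho_Y\to\rho^*$ weakly in probability, and the same holds for the empirical measure. Being this limit, $\rho^*$ does not depend on $S$. It is therefore the unique minimizer among all compactly supported densities bounded by $1$.
\end{proof}

\subsection{Convergence of moments}

Set $G_T(z)=\int\rho_T(x)(z-x)^{-1}dx$.

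\begin{lem}\label{RES}
For $q\ge1$ and any entire function $f$, we have
\begin{equation}\label{CON}
\frac1N\sum_j\frac{d_{y^{j,q}}}{d_y}f(y_j)=\frac1{2\pi\ii q}\oint f(z)\prod_j\Big(1+\frac q{N(z-y_j)}\Big)dz,
\end{equation}
where the contour is any large anticlockwise circle. For $y=Y$, this converges in probability to $(2\pi\ii q)^{-1}\oint f(z)e^{qG_T(z)}dz$. In particular, $\tau_p(Y)$ converges in probability to a constant for each $p$.
\end{lem}

\begin{proof}
The residue of the product at $y_j$ is $(q/N)\,d_{y^{j,q}}/d_y$, which gives \eqref{CON}. On the event $\{Y^*<x_0\}$, take the contour $|z|=x_0+1$. There the product is bounded by $e^q$ and equals $\exp\{qN^{-1}\sum_j(z-Y_j)^{-1}+O(1/N)\}$. So the convergence follows from Lemmas \ref{TAIL} and \ref{LLN}. The last claim follows from \eqref{MOM}, on expanding the power and noting that $y_1^0\to\frac12$.
\end{proof}

\section{Loops in a graph}\label{GRA}

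\subsection{A sorting lemma}

Fix $n$. We call the symbols $X_r$ and $X_{rs}$ \emph{letters}, and the $X_{rs}$ also \emph{links}. A word in the letters defines an operator on $V_y\otimes(\C^N)^{\otimes n}$ for each $N$ and $y$. The operator
$$
X_s+X_{rs}=\frac1N\sum_{i,j}\big(\pi_y(E_{ij})+E^{(r)}_{ij}\big)E_{ji}^{(s)}
$$
commutes with $X_r$, because $X$ commutes with the action of $U(N)$ on $V_y\otimes\C^N$. Here superscripts indicate the copy of $\C^N$. Since $X_rX_{rs}=X_{rs}X_s$, we obtain the commutation relation
\begin{equation}\label{COM}
X_rX_s-X_sX_r=X_{rs}(X_r-X_s).
\end{equation}

\begin{lem}\label{SORT}
Let $\sigma\in S_n$ and let $M$ be a word of length $m$.
\begin{itemize}
\item[\rm(a)] $\br\sigma M_y$ is a polynomial in $N^{-2},\tau_1(y),\dots,\tau_m(y)$, with coefficients depending only on $\sigma$ and $M$.
\item[\rm(b)] $|\br\sigma M_y|\le(1+m^2)^nR(y)^m$.
\item[\rm(c)] If $M$ contains a link $X_{rs}$ with $r$ and $s$ in different cycles of $\sigma$, then this bound holds with an extra factor $N^{-2}$.
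\end{itemize}
\end{lem}

\begin{proof}
We drop $y$ from the notation. There are two ways to simplify a word.

\emph{Removing a link.} Suppose that $M$ contains $X_{rs}$. Move this letter to the left end, exchanging the indices $r$ and $s$ in the letters that it passes. This gives $\sigma M=N^{-1}\sigma'M'$, where $\sigma'=\sigma\,(r\,s)$ and $M'$ is a word of length $m-1$. Thus
\begin{equation}\label{LINK}
\br\sigma M=N^{\#\sigma'-\#\sigma-1}\br{\sigma'}{M'}.
\end{equation}
We have $\#\sigma'=\#\sigma+1$ if $r$ and $s$ are in the same cycle of $\sigma$, and $\#\sigma'=\#\sigma-1$ otherwise. So the factor in \eqref{LINK} is $1$ in the first case and $N^{-2}$ in the second.

\emph{Sorting.} Suppose that $M$ contains no link. Order the indices $1,\dots,n$ by listing the cycles of $\sigma$ one after another, each as in \eqref{CYC}. By at most $m(m-1)/2$ exchanges of neighbouring letters, we can bring $M$ to the form
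$$
M_0=\prod_{\text{cycles}}X_{r_1}^{p_1}\cdots X_{r_h}^{p_h}.
$$
By \eqref{COM}, $M-M_0$ is a signed sum of at most $m^2$ words of length $m$, each containing a link. View $X$ as an $N\times N$ matrix whose entries are operators on $V_y$. The computation behind \eqref{CYC} remains valid for such matrices when the factors stand in the listed order. So the partial trace of $\sigma M_0$ over $(\C^N)^{\otimes n}$ is the product over cycles of the operators $\Tr_{\C^N}(X^{p_1+\dots+p_h})$. Now $\Tr_{\C^N}(X^p)$ commutes with $\pi_y$, so by Schur's lemma it is the scalar $N\tau_p$. Hence
\begin{equation}\label{SORTED}
\br\sigma{M_0}=\prod_{\text{cycles}}\tau_{p_1+\dots+p_h}.
\end{equation}

Statement (a) follows by induction on $m$, from \eqref{LINK} and \eqref{SORTED}. For (b), we show by downward induction on $j=n,\dots,1$ that, for all $m$, all words $M$ of length $m$ and all $\sigma$ with $\#\sigma\le j$,
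\begin{equation}\label{IND}
N^{\#\sigma-j}|\br\sigma M|\le(1+m^2)^{n-j}R^m.
\end{equation}
For $j=n$, the left side is the modulus of the normalized trace of $\sigma M$, which is at most $\|M\|\le R^m$. Let $j<n$. If $M$ contains a link then, by \eqref{LINK}, the left side equals $N^{\#\sigma'-(j+1)}|\br{\sigma'}{M'}|$, where $\#\sigma'\le j+1$. By the inductive hypothesis, this is at most $(1+m^2)^{n-j-1}R^m$. If $M$ contains no link, then sorting, \eqref{SORTED} and the case just treated bound the left side by
$$
R^m+m^2(1+m^2)^{n-j-1}R^m\le(1+m^2)^{n-j}R^m.
$$
This proves \eqref{IND}, and taking $j=\#\sigma$ gives (b). Finally, (c) follows from \eqref{LINK} and (b).
\end{proof}

\subsection{Proof of Proposition \ref{WOR}}\label{PRBRI}

Since $g_1\cdots g_k=1$, we have $g_j^{-1}=g_{j+1}\cdots g_kg_1\cdots g_{j-1}$. So both $w$ and $w^{-1}$ can be written as non-empty words without inverses. Proposition \ref{REP} then computes $\E\tr(w)$, with $\sigma$ a single cycle, and $\E|\tr(w)|^2=\E(\tr(w)\tr(w^{-1}))$, with $\sigma$ a product of two cycles.

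\emph{Convergence of the mean.} Fix any $\sigma$ and $\kappa$. Expand the exponentials in $Z$ and write $Z=\sum_mZ^{(m)}$, where $Z^{(m)}$ collects the words of length $m$. The coefficients do not depend on $N$ or $y$. Each $\Omega_j$ is a sum of at most $n^2$ letters, so the absolute values of the coefficients in $Z^{(m)}$ add up to at most $(n^2T)^m/m!$. Set $C=3^nn^2T$. By Lemma \ref{SORT}(b) and the inequality $1+m^2\le3^m$,
\begin{equation}\label{DOM}
|\br\sigma{Z^{(m)}}_Y|\le\frac{(CR(Y))^m}{m!}\le2^{-m}e^{2CR(Y)}.
\end{equation}
By Lemma \ref{TAIL}, $e^{2CR(Y)}$ is bounded in $L^4$ uniformly in $N$. By Lemmas \ref{SORT}(a) and \ref{RES}, each $\br\sigma{Z^{(m)}}_Y$ converges in probability to a constant. Hence $\br\sigma Z_Y$ converges in $L^2$ to a constant. In particular, $\E\tr(w)$ converges.

\emph{Vanishing of the variance.} Let $\sigma$ have two cycles $\sigma_A$ and $\sigma_B$, supported on sets $A$ and $B$ and corresponding to $w$ and $w^{-1}$. Every letter has all its indices in $A$, has all its indices in $B$, or is a link between $A$ and $B$, which we call \emph{mixed}. Define $Z_A$ like $Z$, keeping only the $A$-letters in each $\Omega_j$, and define $Z_B$ similarly.

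If the mixed links were zero and the $A$-letters commuted with the $B$-letters, then $Z$ and $Z_AZ_B$ would be equal as formal power series. Thus, in the free algebra on the letters, $Z^{(m)}-(Z_AZ_B)^{(m)}$ lies in the ideal generated by the mixed links and by the commutators of $A$-letters with $B$-letters. As operators, these commutators either vanish or are given by \eqref{COM} with $X_{rs}$ mixed. So $Z^{(m)}-(Z_AZ_B)^{(m)}$ is a fixed linear combination of words, each containing a mixed link. By Lemma \ref{SORT}(c), its bracket with $\sigma$ tends to zero. The bound \eqref{DOM} holds also for $Z_AZ_B$, so
$$
\br\sigma Z_Y-\br\sigma{Z_AZ_B}_Y\to0\quad\text{in }L^2.
$$

Next, $\sigma Z_AZ_B=(\sigma_AZ_A)(\sigma_BZ_B)$. The partial trace of $\sigma_BZ_B$ over the copies of $\C^N$ indexed by $B$ commutes with $\pi_y$, so is a scalar. Hence
$$
\br\sigma{Z_AZ_B}_y=\br{\sigma_A}{Z_A}_y\,\br{\sigma_B}{Z_B}_y,
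$$
where each bracket on the right is computed in its own tensor space. At $y=Y$, both factors converge in $L^2$ to constants, by the first part. The factor $e^{-\bar a/2}$ also splits over $A$ and $B$. So Proposition \ref{REP} gives
$$
\E(\tr(w)\tr(w^{-1}))-\E\tr(w)\,\E\tr(w^{-1})\to0.
$$
The left side is the variance of $\tr(w)$.\qed

\subsection{Proof of Proposition \ref{GRL}}\label{PRGRA}

We use a standard choice of generators for the loops of a graph.

\begin{lem}\label{LAS}
Let $\Gbb$ be a graph with $k$ faces and let $o$ be a vertex. There are an enumeration $f_1,\dots,f_k$ of the faces and loops $l_1,\dots,l_k$ in $\Gbb$ based at $o$ such that:
\begin{itemize}
\item[\rm(a)] $l_j\sim\gamma_j\,\partial f_j\,\gamma_j^{-1}$ for some path $\gamma_j$ in $\Gbb$, and $l_k\cdots l_1$ is equivalent to the constant loop;
\item[\rm(b)] every loop in $\Gbb$ based at $o$ is equivalent to a word in $l_1^{\pm1},\dots,l_k^{\pm1}$;
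\item[\rm(c)] if the edges carry independent Haar variables, then any $k-1$ of $h_{l_1},\dots,h_{l_k}$ are independent Haar variables.
\end{itemize}
\end{lem}

\begin{proof}
If $k=1$, then $\Gbb$ is a tree and we take $l_1$ constant. Otherwise, some edge $e$ separates two distinct faces, with boundaries $\alpha e^{-1}$ and $e\beta$, say. Deleting $e$ leaves a connected graph $\Gbb'$ in which these faces merge into one, with boundary $\alpha\beta$. Apply the lemma inductively to $\Gbb'$. The loop of the merged face is equivalent to $\gamma\alpha\beta\gamma^{-1}$ for some path $\gamma$ in $\Gbb'$. Replace it by the two loops
$$
l'=\gamma\alpha e^{-1}\gamma^{-1},\qquad l''=\gamma e\beta\gamma^{-1}.
$$
Then $l'l''$ is equivalent to the old loop, which gives (a). Since $e\sim\gamma^{-1}l''\gamma\beta^{-1}$, every loop at $o$ is equivalent to a concatenation of copies of $(l'')^{\pm1}$ and loops at $o$ in $\Gbb'$, which gives (b). Given the edge variables of $\Gbb'$, the variable $h_{l''}$ is Haar distributed. So (c) holds for the $k-1$ loops other than $l'$. It then holds for any $k-1$ of the loops, because $h_{l_1}\cdots h_{l_k}=1$.
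\end{proof}

Given a loop $l$ in $\Gbb$, apply the lemma at its base point, and set $g_j=H_{l_j}$ and $a_j=\area(f_j)$. By (a), we have $g_1\cdots g_k=1$, and the density in (Y2) equals $p_T(1)^{-1}\prod_jp_{a_j}(g_j)$. So, by (c), $(g_1,\dots,g_k)$ has law \eqref{BRI}. By (b), $H_l$ is a word in the $g_j^{\pm1}$ which does not depend on $N$. Proposition \ref{WOR} now applies.\qed

\section{Passage to loops of finite length}\label{EXT}

\subsection{Estimates uniform in $N$}

For a loop $l$, set
$$
\Psi_N(l)=\big(\E\tr((H_l-1)(H_l-1)^*)\big)^{1/2}=\big(2-2\operatorname{Re}\E\tr(H_l)\big)^{1/2}.
$$
The Hilbert--Schmidt norm is unitarily invariant. So $\Psi_N$ respects $\sim$, and
$$
\Psi_N(\gamma l\gamma^{-1})=\Psi_N(l),\qquad\Psi_N(l_1l_2)\le\Psi_N(l_1)+\Psi_N(l_2).
$$
Also, replacing the factors of a product one at a time shows the following. If $l=\alpha_1\cdots\alpha_q$ and $l'=\beta_1\cdots\beta_q$, where $\alpha_i$ and $\beta_i$ have the same endpoints, then
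\begin{equation}\label{LAD}
\|\tr(H_l)-\tr(H_{l'})\|_2\le\sum_i\Psi_N(\alpha_i\beta_i^{-1}).
\end{equation}

\begin{lem}\label{SIM}
If $s$ is a simple loop and one of its sides has area $a$, then $\Psi_N(s)\le\sqrt a$.
\end{lem}

\begin{proof}
By (Y2), $H_s$ has the law of $g_1$ in \eqref{BRI}, with $k=2$ and $a_1=a$. Apply Proposition \ref{REP} with $n=1$. Since $X$ is self-adjoint and $e^{-x}\ge1-x$,
$$
\E\tr(H_s)=e^{-a/2}\,\E\frac{\Tr(e^{-aX})}{Nd_Y}\ge e^{-a/2}\big(1-a\,\E\tau_1(Y)\big).
$$
Now $\Tr_{\C^N}X=N^{-1}\pi_y(\sum_iE_{ii})=\sum_jy_j$, so $\tau_1(Y)=N^{-1}\sum_jY_j$. This has mean zero, as the weight in \eqref{ENS} is even. Hence $\Psi_N(s)^2\le2-2e^{-a/2}\le a$.
\end{proof}

For paths in a chart, convergence in length has the same meaning for the spherical and Euclidean metrics. Indeed, if it holds for one metric, then lower semicontinuity of length forces the lengths of corresponding subarcs to converge, and on short subarcs the ratio of the two metrics is almost constant.

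\begin{lem}\label{VAR}
Let $l$ be a loop in a chart. Let $v_1(l)$ and $v_2(l)$ be the total variations of its coordinates in any orthonormal frame of $\R^2$. Then
$$
\Psi_N(l)\le\tfrac12\sqrt{v_1(l)v_2(l)}.
$$
\end{lem}

\begin{proof}
Inscribed polygons have smaller variations than $l$, and they converge to $l$ in length as the mesh tends to zero. So, by (Y3), we may assume that $l$ is a polygon, hence a closed walk in a graph with straight edges. We use induction on its number of steps. Stopping at the first repeated vertex, write $l=\alpha s\beta$, where $s$ is either a simple loop or of the form $ee^{-1}$. A simple loop $s$ encloses a region contained in a rectangle with sides $v_1(s)/2$ and $v_2(s)/2$. So in both cases $\Psi_N(s)\le\frac12\sqrt{v_1(s)v_2(s)}$, by Lemma \ref{SIM}. Since $l\sim(\alpha s\alpha^{-1})(\alpha\beta)$ and $v_i(l)=v_i(s)+v_i(\alpha\beta)$, the inductive hypothesis and the Cauchy--Schwarz inequality give
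$$
2\Psi_N(l)\le\sqrt{v_1(s)v_2(s)}+\sqrt{v_1(\alpha\beta)v_2(\alpha\beta)}\le\sqrt{v_1(l)v_2(l)}.
$$
\end{proof}

\subsection{Proof of Proposition \ref{APP}}\label{PRAPP}

Let $\alpha$ be an arc with chord $\beta$, and take the first axis parallel to $\beta$. Then $v_1(\alpha)\ge|\beta|$ and, by Minkowski's inequality, $v_1(\alpha)^2+v_2(\alpha)^2\le|\alpha|^2$. Hence
$$
v_1(\alpha\beta^{-1})\le2|\alpha|,\qquad v_2(\alpha\beta^{-1})=v_2(\alpha)\le\sqrt{2|\alpha|(|\alpha|-|\beta|)}.
$$
So Lemma \ref{VAR} gives $\Psi_N(\alpha\beta^{-1})\le|\alpha|^{3/4}(|\alpha|-|\beta|)^{1/4}$. Apply this to each arc of $l$ cut off by $l'$, and conclude by \eqref{LAD} and H\"older's inequality.\qed

\medskip
This completes the proof of Theorem \ref{MAIN}.

\section{Identification of the master field}\label{CHA}

In this section we prove Theorem \ref{CHAR}. We use four further published results, each stated where it is needed.

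\subsection{Properties of the limit}

Properties (b) and (c) hold for $\E\tr(H_l)$ at each $N$, by (Y1) and (Y2), so they hold for $\Phi_T$.

For (a), let $l_n\to l$ in length, parametrized so as to converge uniformly. For large $n$, all these loops lie in one chart. Fix a partition of the parameter interval, and let $l_n'$ and $l'$ be the corresponding inscribed polygons. Join their corresponding vertices by segments. Inserting these segments and their reversals into $l_n'$ does not change the trace of its holonomy. So \eqref{LAD} bounds $|\Phi_T(l_n')-\Phi_T(l')|$ by a sum of values of $\sup_N\Psi_N$ on a fixed number of quadrilaterals. For each of these, with the first axis along its side in $l'$, the variation $v_1$ is bounded and $v_2\to0$. Hence $\Phi_T(l_n')\to\Phi_T(l')$ by Lemma \ref{VAR}. Since $|l_n|\to|l|$ and $|l_n'|\to|l'|$, Proposition \ref{APP} gives
$$
\limsup_n|\Phi_T(l_n)-\Phi_T(l)|\le2|l|^{3/4}(|l|-|l'|)^{1/4}.
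$$
The right side tends to zero as the partition is refined.

For (d), regard $\E\tr(H_l)$ as a function of the face areas, through (Y2). By \cite[Theorem 1]{DGHK}, its derivative in the direction $\mu_v$ is $\E(\tr(H_{l_v})\tr(H_{\hat l_v}))$. Integrate along the flow and let $N\to\infty$. By Theorem \ref{MAIN} and bounded convergence,
$$
\Phi_T(\theta_t(l))=\Phi_T(l)+\int_0^t\Phi_T(\theta_u(l_v))\,\Phi_T(\theta_u(\hat l_v))\,du.
$$
The integrand is continuous by (a), so (d) follows.

For (e), we use the computation of \cite{Bo,DaK,DN}. The Weyl character formula defines $\chi_y$ for all $y\in\LL^N$, antisymmetrically in $y$, and gives $\chi_y(g)\Tr(g^q)=\sum_j\chi_{y^{j,q}}(g)$. The identity $\int\chi_yp_a\,dg=d_ye^{-ac_y/2}$ holds for all such $y$. The density of $H_s$ is $p_ap_b/p_T(1)$. Expanding $p_b=\sum_{y\in W}d_ye^{-bc_y/2}\chi_y$ and using \eqref{SHI}, we obtain
$$
\E\tr(H_s^q)=e^{-aq^2/(2N)}\,\E\bigg(\frac1N\sum_j\frac{d_{Y^{j,q}}}{d_Y}e^{-aqY_j}\bigg).
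$$
Using \eqref{CON} with the contour $|z|=R(Y)$, we see that the random variable on the right is at most $R(Y)e^{q+aqR(Y)}$ in modulus. So, by Lemmas \ref{TAIL} and \ref{RES},
$$
\Phi_T(s^q)=\frac1{2\pi\ii q}\oint e^{q(G_T(z)-az)}dz.
$$
The explicit solution of the variational problem in \cite[Section 4]{LM} shows that $\rho_T$ is even and H\"older continuous, and that the principal value $P(x)$ of $\int\rho_T(x')(x-x')^{-1}dx'$ equals $Tx/2$ wherever $0<\rho_T(x)<1$. By the Plemelj formula, $G_T$ has continuous boundary values $P(x)\mp\ii\pi\rho_T(x)$ from above and below. Collapsing the contour onto the real axis gives
$$
\Phi_T(s^q)=\frac1{q\pi}\int_\R e^{q(P(x)-ax)}\sin\{q\pi\rho_T(x)\}\,dx.
$$
The sine vanishes unless $0<\rho_T(x)<1$, in which case $P(x)-ax=(b-a)x/2$. As $\rho_T$ is even, this proves (e).

\subsection{Uniqueness}

Let $\Phi$ satisfy (a)--(e), and set $D=\Phi-\Phi_T$. Polygons in general position are regular and are dense in $L(\Sbb_T)$. So, by (a), it suffices to show that $D(l)=0$ for regular $l$. We may assume inductively that $D$ vanishes on regular loops with fewer crossings than $l$.

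Let $\cF$ be the set of faces of $l$. Let $w:\cF\to\Z$ be the winding number, which increases by $1$ on crossing $l$ from right to left, normalized so that $\min w=0$. Set $q=\max w\ge1$. A \emph{copy} of $l$ is a loop $\theta(l)$ of finite length, with $\theta$ an orientation-preserving homeomorphism. Its \emph{area vector} $(\area(\theta(f)):f\in\cF)$ lies in the open simplex $\Sigma=\{a\in(0,\infty)^\cF:\sum_fa_f=T\}$.

\emph{The value of $D$ on a copy depends only on its area vector.} The Oxtoby--Ulam theorem \cite{OU} concerns two finite measures on a closed disc which are non-atomic, charge every non-empty open set and vanish on the boundary. If they have equal mass, then one is the image of the other under a homeomorphism fixing the boundary pointwise. Applied in each face, this shows that two copies with the same area vector $a$ differ by an area-preserving homeomorphism. By (c), $D$ takes the same value $\delta(a)$ on both.

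\emph{The function $\delta$ depends only on $a\cdot w$.} Moser's theorem \cite{Mo} states that a smooth family of area forms on $\Sbb_T$ of total mass $T$ is the pull-back of the standard form by a smooth family of diffeomorphisms. Any closed segment $t\mapsto a(t)$ in $\Sigma$ is the family of face masses of such forms: take a small constant density plus a suitable multiple of a bump function in each face. So $a(t)$ is the area vector of $\theta_t(l)$ for a smooth family of diffeomorphisms $\theta_t$. In particular, $\delta$ is defined on all of $\Sigma$. If $\dot a(t)=\mu_v$, then $u\mapsto\theta_{t+u}\circ\theta_t^{-1}$ is a Makeenko--Migdal flow for $\theta_t(l)$. By (a), (d) and the inductive hypothesis, $t\mapsto\delta(a(t))$ is then continuous with right derivative zero, so it is constant.

It remains to identify the span of the $\mu_v$, as in \cite{L17,DN}. For $\xi\in\R^\cF$, consider the jump of $\xi$ across $l$ from right to left. As $l$ passes through $v$, this jump changes by $\pm\xi\cdot\mu_v$. So $\xi$ is orthogonal to all the $\mu_v$ if and only if its jump is constant, that is, if and only if $\xi$ is a linear combination of $1$ and $w$. The $\mu_v$ therefore span $\{1,w\}^\perp$. Each level set of $a\cdot w$ in $\Sigma$ is convex and is open in a translate of this space, so $\delta$ is constant on it.

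\emph{Flattening the loop.} Take cylindrical coordinates $(\phi,z)\in(\R/\Z)\times(0,T)$ on the sphere minus two poles, in which the area element is $d\phi\,dz$. Choose a copy $l'$ of $l$ which is piecewise linear in these coordinates, with $w=q$ at the pole $z=0$ and $w=0$ at the pole $z=T$. Orient $\phi$ so that $\oint_{l'}d\phi=q$. For any such copy, the winding number at $(\phi,z)$ is the signed number of passages of the loop above this point. Hence the scalar product of its area vector with $w$ is $\oint z\,d\phi$.

Let $a$ be the area vector of $l$ itself, and set
$$
z_0=\frac{a\cdot w}q\in(0,T),\qquad z_1=\frac1q\oint_{l'}z\,d\phi.
$$
Let $l^{(t)}$ be the image of $l'$ under the map $(\phi,z)\mapsto(\phi,z_0+t(z-z_1))$. For small $t>0$, this is again such a copy, and $\oint_{l^{(t)}}z\,d\phi=qz_0=a\cdot w$. So $D(l^{(t)})=D(l)$. As $t\to0$, the loops $l^{(t)}$ converge in length to $l^{(0)}$. This loop moves along the circle $z=z_0$ in finitely many monotone steps, with total degree $q$. Thus $l^{(0)}\sim s^q$ for a simple loop $s$. By (a), (b) and (e),
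$$
D(l)=D(l^{(0)})=D(s^q)=0.
$$
This completes the induction and the proof of Theorem \ref{CHAR}.\qed

\end{document}
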